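\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rmk}{Remark}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Levels of $s$-intersecting curves]{Nearly quadratic levels in arrangements of $s$-intersecting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ graphs of continuous functions, any two of which meet at most $s$ times. Chan showed that for fixed $s$, a level of such an arrangement has $O(n^{2-1/(2s)})$ vertices. We construct arrangements whose $k$-level has $\Omega(n k^{1-90/s})$ vertices, for all $k \le n/2$. Hence the exponent of the level problem for $s$-intersecting curves is $2-\Theta(1/s)$. In particular, no exponent smaller than $2$ is valid for all $s$. The construction is explicit and the proof is elementary.
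\end{abstract}
\maketitle

\subsection*{1.1} By an {\it $s$-intersecting arrangement} we mean a finite family of graphs of continuous functions $\mathbb R \to \mathbb R$ such that any two of them meet in at most $s$ points and cross at each of these points, and no three have a common point. For $1 \le k \le n/2$, let $L_s(n, k)$ be the largest number of crossings with exactly $k-1$ curves strictly below them, over all $s$-intersecting arrangements of $n$ curves. These crossings are vertices of the $k$-level, i.e., of the graph of the $k$-th smallest function. The $k$-level problem asks for the order of growth of $L_s(n, k)$.

For straight lines this is the $k$-set problem of Lov\'asz \cite{Lo} and Erd\H os, Lov\'asz, Simmons and Straus \cite{ELSS}; see \cite{D}, \cite{To} and the recent preprint \cite{O}. For pseudolines ($s=1$), Dey's bound $O(n k^{1/3})$ holds by the work of Tamaki and Tokuyama \cite{TT2}. The lower bound $n 2^{\Omega(\sqrt{\log n})}$ of Klawe, Paterson and Pippenger \cite{KPP} for the middle level of pseudolines was recently improved in \cite{P} to $n^{1+c}$ for some $c>0$.

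The case $s=2$ was first treated in \cite{TT1}, and the case of general $s$ was raised in \cite{C1}. Chan \cite{C2} proved that $L_s(n, k)=O(n^{2-1/(2s)})$ for every fixed $s$, and lowered the exponent slightly in \cite{C3}.

\subsection*{1.2} Chan's exponent tends to $2$ as $s$ grows, while constructions with pseudolines cannot give an exponent above $4/3$. Our main result says that the upper bound has the correct shape.

\begin{thm}\label{main}
For all $s \ge 1$ and $1 \le k \le n/2$, we have that
$$L_s(n, k) \ge 2^{-13}\, n\, k^{1-90/s}.$$
\end{thm}

\begin{rmk}
As far as we know, it was open whether some exponent smaller than $2$ is valid for all $s$. For algebraic curves of bounded degree there is such an exponent, independent of the degree, by the work of Sharir and Zahl \cite{SZ}. Theorem \ref{main} shows that this cannot be deduced from a bound on the number of intersections alone. In 1.6 we combine the theorem with Chan's inequality and find that the true exponent is $2-\Theta(1/s)$. We do not determine the implied constant, and the theorem gives nothing new for small $s$.
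\end{rmk}

We begin with two preliminary facts. The first one turns a sequence of sets into an arrangement. It uses the encoding of arrangements by sequences of permutations, due to Goodman and Pollack \cite{GP}; for pseudolines, a formulation by sequences of sets appears in \cite{GGJNP}. The second one concerns the Z-order of Morton \cite{M} on the square grid.

\subsection*{1.3} Let $A_1, \dots, A_N$ be subsets of a finite set $E$. For $x, y \in E$, set
$$\eps_{x, y}(t)=\begin{cases} 1, & \text{ if } y \in A_t \text{ and } x \notin A_t; \\ -1, & \text{ if } x \in A_t \text{ and } y \notin A_t; \\ 0, & \text{ otherwise}. \end{cases}$$
Sign changes of the sequence $\eps_{x, y}(1), \dots, \eps_{x, y}(N)$ are counted after deleting its zeros. The {\it alternation number} of $A_1, \dots, A_N$ is the largest number of sign changes of $\eps_{x, y}$, over all $x, y \in E$.

\begin{lem}\label{curves}
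Let $|E|=n$. If there is a sequence $A_1, \dots, A_N$ of distinct $k$-element subsets of $E$ with alternation number at most $s-1$, then $L_s(n, k) \ge N-1$.
\end{lem}

List the elements of $E$ in any order. For $t=1, \dots, N$ in turn, we do the following: as long as an element of $E-A_t$ immediately precedes an element of $A_t$, we exchange the two. At the end of step $t$, the first $k$ entries of the list form the set $A_t$. Since $A_{t-1} \ne A_t$, each step $t \ge 2$ contains an exchange of the entries in positions $k$ and $k+1$.

If $x$ and $y$ are exchanged in step $t$, then exactly one of them lies in $A_t$, and that one is moved ahead. Two successive exchanges of $x$ and $y$ move different elements ahead. So they take place in steps where $\eps_{x, y}$ has opposite signs. Hence $x$ and $y$ are exchanged at most $s$ times.

Attach to $x \in E$ the function whose value at the integer $r$ is the position of $x$ after $r$ exchanges. We interpolate linearly and extend by constants on both sides. The intersections of the graphs are simple crossings, one for each exchange. So the arrangement is $s$-intersecting. An exchange in positions $k$ and $k+1$ gives a crossing with exactly $k-1$ curves below it. \qed

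\

For nonnegative integers $u=\sum_r u^{(r)} 2^r$ and $v=\sum_r v^{(r)} 2^r$ written in base $2$, set
$$z(u, v)=\sum_r (u^{(r)}+2 v^{(r)})\, 4^r.$$
The {\it Z-order} is the total order $\prec$ on $\mathbb Z_{\ge 0}^2$ given by the values of $z$. As $z$ is increasing in each variable,
\begin{equation}\label{mono}
(u, v) \prec (u', v') \quad \text{implies} \quad u<u' \ \text{ or } \ v<v'.
\end{equation}
Let $h$ be a power of $2$. A {\it dyadic square} of side $h$ is a set of points on which $\lfloor u/h \rfloor$ and $\lfloor v/h \rfloor$ take prescribed values. We call these values its column and its row. Every dyadic square is an interval for $\prec$.

\begin{lem}\label{zorder}
Let $m \ge 1$ and $P, Q \subset \{0, \dots, 2^m-1\}^2$. Assume that
$$v>v' \quad \text{and} \quad u-u' \le 2(v-v')$$
for all $(u, v) \in P$ and $(u', v') \in Q$. Then the list of the points of $P \cup Q$ in the Z-order switches between $P$ and $Q$ at most $9m-6$ times. The same holds if the roles of the two coordinates are interchanged in the assumption.
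\end{lem}

The sets $P$ and $Q$ are disjoint. Call a dyadic square {\it mixed} if it meets both of them. Every point of $P$ is higher than every point of $Q$, so all the mixed squares of a given side $h$ are in the same row. Suppose that the columns of two of them differ by $r \ge 1$. Take $(u, v) \in P$ in the right one and $(u', v') \in Q$ in the left one. Then
$$(r-1)h<u-u' \le 2(v-v')<2h,$$
and $r \le 2$. Thus there are at most $3$ mixed squares of side $h$. There is none of side $1$ and at most one of side $2^m$. So there are at most $3m-2$ mixed squares of side at most $2^m$.

A switch is a pair of consecutive points of the list, one in $P$ and one in $Q$. Assign it to the smallest dyadic square containing both points. This square is mixed, its side is at most $2^m$, and the two points lie in different quarters of it. The four quarters are intervals for $\prec$, so each square receives at most $3$ switches. This gives the bound $3(3m-2)$.

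The only property of $\prec$ used here is that dyadic squares are intervals. So the argument is symmetric in the two coordinates. \qed

\

The theorem rests on the following construction.

\begin{lem}\label{key}
Let $m, d \ge 1$ and $2 \le M \le 2^m$ be integers, and let $k_0=(24M)^d/3$. Then a set with $2k_0$ elements has a sequence of $M^{2d}$ distinct $k_0$-element subsets with alternation number at most $9m-4$.
\end{lem}

The essential feature is that the alternation number does not grow with $d$. We first deduce the theorem, and give the construction in 1.5.

\subsection*{1.4 Proof of Theorem \ref{main}} Take $n-k+1$ lines tangent to a concave parabola and $k-1$ disjoint curves below all of them. The lower envelope of the lines has $n-k$ vertices, so $L_s(n, k) \ge n-k \ge n/2$. This settles the cases $s \le 90$ and $k \le 18$. From now on, $s>90$ and $k \ge 19$.

Set $m=\lfloor s/9 \rfloor \ge 10$ and $B=24 \cdot 2^m$. Let $d \ge 1$ be the least integer with $B^d \ge 3k$. Set $Y=(3k)^{1/d}$ and $M=\lfloor Y/24 \rfloor$. If $d=1$, then $Y=3k>56$. If $d \ge 2$, then $Y>B^{(d-1)/d} \ge B^{1/2}>56$. In both cases $Y \le B$. Therefore
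$$2 \le M \le 2^m, \qquad M \ge \frac{Y}{24}-1 \ge \frac{Y}{42}, \qquad k_0=\frac{(24M)^d}{3} \le k.$$
Moreover, $B \ge 2^{s/9}$ and $B^{d-1}<3k$. So $2^{d-1} \le (3k)^{9/s}$. Since $24 \cdot 42<2^{10}$, we obtain
\begin{equation}\label{gain}
\Bigl(\frac{M}{24}\Bigr)^d \ge 3k \cdot 2^{-10d} \ge 2^{-10} (3k)^{1-90/s} \ge 2^{-10} k^{1-90/s}.
\end{equation}

As in the case of lines \cite{EW}, we pass from the middle level to the $k$-level by using several copies. Let $q=\lfloor (n-k+k_0)/(2k_0) \rfloor$. Since $n-k \ge k \ge k_0$, we have that $q \ge 1$ and hence $q \ge (n-k+k_0)/(4k_0) \ge n/(8k_0)$. In a set with $n$ elements, choose disjoint subsets $F, E_1, \dots, E_q$ with $|F|=k-k_0$ and $|E_i|=2k_0$. Concatenate the sequences given by Lemma \ref{key} for $E_1, \dots, E_q$, and add $F$ to every term. We get $q M^{2d}$ distinct $k$-element sets.

If $x$ and $y$ are in the same $E_i$, then $\eps_{x, y}$ vanishes outside the $i$-th part of the sequence and has at most $9m-4 \le s-1$ sign changes. If they are in two different sets $E_i$, there is at most one sign change. Any other element lies in all the terms or in none, and so causes no sign change. By Lemma \ref{curves} and \eqref{gain},
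$$L_s(n, k) \ge q M^{2d}-1 \ge \frac{n M^{2d}}{16 k_0}=\frac{3n}{16} \Bigl(\frac{M}{24}\Bigr)^d \ge 2^{-13}\, n\, k^{1-90/s}.$$
This is the required bound. \qed

\subsection*{1.5 Proof of Lemma \ref{key}}

The elements are arranged in stacks, and each set of the sequence contains an initial segment of every stack. The stacks play the role of the bundles of parallel curves in \cite{KPP} and \cite{To}. Time has $d$ digits, each running through an $M \times M$ grid in the Z-order. We will see that for a given pair of stacks, only one of these digits can produce repeated sign changes.

\

{\bf The sequence}

Let $T$ be the set of tuples $t=\bigl((u_0, v_0), \dots, (u_{d-1}, v_{d-1})\bigr)$ with entries $u_i, v_i \in \{0, \dots, M-1\}$. The entries of $t' \in T$ are denoted by $u'_i, v'_i$. We write $t<t'$ if $(u_i, v_i) \prec (u'_i, v'_i)$ for the largest $i$ at which $t$ and $t'$ differ. This is a total order on $T$, and $|T|=M^{2d}$.

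Set $\la=12M$. For $0 \le i<d$ and $t \in T$, define an affine function of a real variable $\xi$ by
$$\phi_i(\xi; t)=\la^i \bigl((1+3^{-i} \xi)\, u_i-(1-3^{-i} \xi)\, v_i \bigr).$$
It takes integer values at integers, as $3$ divides $\la$. Also
\begin{equation}\label{ends}
\phi_i(3^i; t)=2 \la^i u_i, \qquad \phi_i(-3^i; t)=-2 \la^i v_i.
\end{equation}

Let $S=\{0\} \cup \{\pm 3^j; 0 \le j<d\}$. For $a \in S$, we define $f_a: T \to \mathbb Z$ by $f_a=\sum_{i=0}^{d-1} f_{a, i}$, where
$$f_{a, i}(t)=\begin{cases} \phi_i(a; t), & \text{ if } |a|<3^i; \\ 2 \la^i v_i, & \text{ if } a=3^i; \\ -2 \la^i u_i, & \text{ if } a=-3^i; \\ 0, & \text{ if } |a|>3^i. \end{cases}$$
In the two middle cases $u_i$ and $v_i$ are interchanged, compared with \eqref{ends}. This is what makes the following sum vanish.

Set $w_0=2$ and $w_{\pm 3^j}=2^j$. Then $\sum_{|a|<3^i} w_a=2^{i+1}$ and $\sum_{|a|<3^i} a w_a=0$ for $0 \le i \le d$. Since $\phi_i$ is affine in $\xi$, for $0 \le i<d$ we have that
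$$\sum_{a \in S} w_a f_{a, i}(t)=2^{i+1} \la^i (u_i-v_i)+2^i \cdot 2 \la^i (v_i-u_i)=0.$$
Hence
\begin{equation}\label{sum}
\sum_{a \in S} w_a f_a(t)=0 \quad \text{ for all } t \in T.
\end{equation}

Each $f_{a, i}$ has the form $\la^i (p u_i+p' v_i)$ with $|p|+|p'| \le 2$. Since $\la>M$, we have that $(M-1)(1+\la+\dots+\la^j)<M \la^j$. So for $0 \le j<d$ and $t, t' \in T$,
\begin{equation}\label{tail}
\Bigl|\sum_{i \le j} f_{a, i}(t)\Bigr|<2M \la^j, \qquad \Bigl|\sum_{i \le j} \bigl(f_{a, i}(t')-f_{a, i}(t)\bigr)\Bigr|<2M \la^j.
\end{equation}
In particular, $|f_a(t)|<R$, where $R=2M \la^{d-1}$. Now set
\begin{gather*}
E=\{(a, b, c) \in S \times \mathbb Z \times \mathbb Z; \ -R<b \le R, \ 1 \le c \le w_a\}, \\
A_t=\{(a, b, c) \in E; \ b \le f_a(t)\}.
\end{gather*}
We have that $2^{d+1} R=k_0$. Thus $|E|=2k_0$, and by \eqref{sum},
$$|A_t|=\sum_{a \in S} w_a \bigl(R+f_a(t)\bigr)=k_0.$$

The set $A_t$ determines all the numbers $f_a(t)$. Once $(u_i, v_i)$ is known for all $i>j$, the two numbers $f_{\pm 3^j}(t)$ determine $(u_j, v_j)$. So the sets $A_t$ are distinct.

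It remains to bound the alternation number of $(A_t)_{t \in T}$. Let $x=(a, b, c)$ and $y=(a', b', c')$ be in $E$, with $a \le a'$, and write $\eps=\eps_{x, y}$. For any $t, t' \in T$,
\begin{equation}\label{signs}
\eps(t)=1, \ \eps(t')=-1 \quad \text{imply} \quad f_a(t)<f_a(t'), \ f_{a'}(t)>f_{a'}(t').
\end{equation}
If $a=a'$, this shows that $\eps$ has no sign change. So we assume that $a<a'$ and define $j$ by $\max\{|a|, |a'|\}=3^j$. Then either $a=-a'$, or one of $|a|, |a'|$ equals $3^j$ and the other is at most $3^{j-1}$. In both cases,
\begin{equation}\label{gap}
a'-a \ge 2 \cdot 3^{j-1}, \qquad |a+a'| \le 4 \cdot 3^{j-1}.
\end{equation}
A {\it block} is a subset of $T$ obtained by prescribing $(u_i, v_i)$ for all $i>j$. The blocks are intervals of $T$.

\

{\bf Two different blocks}

(a) {\it If $t<t'$ lie in different blocks, then we cannot have $\eps(t)=1$ and $\eps(t')=-1$.}

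Let $i$ be the largest index at which $t$ and $t'$ differ. Then $i>j$. Write $\delta_h(\xi)=\phi_h(\xi; t')-\phi_h(\xi; t)$. Let $e$ be the affine function with
$$e(a)=\sum_{h \le j} \bigl(f_{a, h}(t')-f_{a, h}(t)\bigr), \qquad e(a')=\sum_{h \le j} \bigl(f_{a', h}(t')-f_{a', h}(t)\bigr).$$
Then $g=e+\sum_{j<h \le i} \delta_h$ is an affine function with
$$g(a)=f_a(t')-f_a(t), \qquad g(a')=f_{a'}(t')-f_{a'}(t).$$

Let $\xi=\pm 3^i$. By \eqref{tail} and \eqref{gap},
$$|e(\xi)| \le 2M \la^j \, \frac{|2\xi-a-a'|}{a'-a} \le 2M \la^j (3^{i-j+1}+2) \le 2M \la^j \cdot \frac{11}{3} \cdot 3^{i-j}.$$
For $j<h<i$, the definition of $\phi_h$ gives $|\delta_h(\xi)| \le 2M \la^h 3^{i-h}$. As $\la/3=4M$, it follows that
$$\frac{|g(\xi)-\delta_i(\xi)|}{2 \la^i} \le \frac{11}{3} \cdot \frac{M}{(4M)^{i-j}}+\sum_{r=1}^{i-j-1} \frac{M}{(4M)^r}.$$
The right hand side equals $11/12$ if $i=j+1$, and is at most $11/48+1/3$ if $i \ge j+2$. So it is always smaller than $1$.

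By \eqref{mono}, $u_i<u'_i$ or $v_i<v'_i$. In the first case, $\delta_i(3^i) \ge 2 \la^i$ by \eqref{ends}, so $g(3^i)>0$. In the second case, $\delta_i(-3^i) \le -2 \la^i$, so $g(-3^i)<0$.

Suppose that $\eps(t)=1$ and $\eps(t')=-1$. By \eqref{signs}, $g(a)>0>g(a')$. Since $g$ is affine and $-3^i<a<a'<3^i$, we get $g(-3^i)>0>g(3^i)$. This is a contradiction, and (a) follows.

\

{\bf A single block}

(b) {\it The restriction of $\eps$ to a block has at most $9m-6$ sign changes.}

Fix a block. Let $P$ (resp. $Q$) be the set of values of $(u_j, v_j)$ at those elements of the block where $\eps$ equals $1$ (resp. $-1$). Let $(u, v) \in P$ and $(u', v') \in Q$, and let $t$ and $t'$ be corresponding elements of the block. We apply \eqref{signs}. The terms of index larger than $j$ take the same values at $t$ and $t'$. By \eqref{tail}, the terms of index smaller than $j$ contribute at most $2M \la^{j-1}=\la^j/6$ in absolute value to each difference. There are three cases.

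If $a'=3^j$ and $|a| \le 3^{j-1}$, set $\rho=a/3^j$. Then \eqref{signs} gives $v>v'$ and
$$(1+\rho)(u-u')<(1-\rho)(v-v')+\tfrac{1}{6}.$$
Since $|\rho| \le 1/3$, we have that $u-u'<2(v-v')+1/4$. Hence $u-u' \le 2(v-v')$.

If $a=-3^j$ and $|a'| \le 3^{j-1}$, set $\rho=a'/3^j$. Then \eqref{signs} gives $u>u'$ and
$$(1-\rho)(v-v')<(1+\rho)(u-u')+\tfrac{1}{6}.$$
In the same way, $v-v' \le 2(u-u')$.

If $a=-3^j$ and $a'=3^j$, then \eqref{signs} gives $u>u'$ and $v>v'$. So all of $Q$ precedes all of $P$ in the Z-order.

In each case $P$ and $Q$ are disjoint. The elements of the block with a given value of $(u_j, v_j)$ form an interval, and these intervals follow one another in the Z-order. Therefore the number of sign changes of $\eps$ on the block equals the number of switches between $P$ and $Q$. This is at most $9m-6$ in the first two cases by Lemma \ref{zorder}, and at most $1$ in the third case. So (b) holds.

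If no block contains both signs, then by (a) no $1$ precedes a $-1$, and $\eps$ has at most one sign change. If some block contains both signs, then by (a) we have that $\eps \le 0$ before this block and $\eps \ge 0$ after it. By (b), $\eps$ has at most $(9m-6)+2$ sign changes. \qed

\subsection*{1.6} We finish by comparing Theorem \ref{main} with the upper bound. Define the exponent
$$\alpha_s=\limsup_{k \to \infty} \frac{\log L_s(2k, k)}{\log k}.$$

\begin{cor}
For all $s, k \ge 1$, we have that
$$2^{-12}\, k^{2-90/s} \le L_s(2k, k) \le (2s+1)\, k^{2-1/(2s)}.$$
In particular, $\frac{1}{2s} \le 2-\alpha_s \le \frac{90}{s}$.
\end{cor}

The lower bound is Theorem \ref{main} with $n=2k$. The upper bound is due to Chan \cite{C2}. We recall his argument in order to display the dependence on $s$.

Sweep an $s$-intersecting arrangement of $2k$ curves from left to right. For $1 \le i \le k$, the $i$-th band consists of the curves which are currently in positions $k-i+1, \dots, k+i$. Let $c_i$ be the number of crossings between two curves of this band. We have to bound $c_1$, and we know that $c_k \le 2sk^2$.

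For $i<k$, a curve enters the $i$-th band exactly $c_{i+1}-c_i$ times. So at most $2i^2+2i(c_{i+1}-c_i)$ pairs of curves are ever in this band together. Each pair crosses at most $s$ times. With $\theta=1/(2s)$, this reads
$$\Bigl(1+\frac{\theta}{i}\Bigr) c_i \le c_{i+1}+i.$$
Since $(1+1/i)^\theta \le 1+\theta/i$, we get $i^{-\theta} c_i \le (i+1)^{-\theta} c_{i+1}+i^{1-\theta}$. Summing over $1 \le i<k$ gives $c_1 \le k^{-\theta} c_k+k^{2-\theta} \le (2s+1) k^{2-\theta}$. \qed

\

The constant in the lower bound does not depend on $s$, so we may let $s$ grow with the number $n$ of curves. The middle level can have $n^{2-o(1)}$ vertices as soon as $s$ tends to infinity, however slowly. It can have $\Omega(n^2)$ vertices when $s \ge \log_2 n$.

\end{document}
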